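\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\all}{all}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defiprop}[prop]{Definition-Proposition}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\title[Intersection cohomology of spaces of rational curves]{Intersection cohomology of compactified spaces of rational curves in homogeneous varieties}
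\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every projective homogeneous variety $X=G/P$ and every curve class, we calculate the intersection Betti numbers of the closure of the space of rational curves in the Chow variety. This includes the Severi varieties of rational plane curves. The closure is homeomorphic to the Simpson compactification with Hilbert polynomial $dm$. When all lines in $X$ have anticanonical degree at least five, the Betti numbers of the Kontsevich compactification are, in every degree, lower bounds for the intersection Betti numbers of the Hilbert and Simpson compactifications. For $X=\PP^r$ with $r\ge4$, we show that the cohomology of the Kontsevich compactification grows at most exponentially with the degree, while the intersection cohomology of the Hilbert compactification grows at least factorially.
\end{abstract}
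\maketitle

\section{Introduction}

Let $X=G/P$ be a complex projective homogeneous variety and let $\beta\neq0$ be an effective curve class, of degree $d$ in a fixed projective embedding. The smooth rational curves of class $\beta$ form a smooth variety $\bR(X,\beta)$, which is rarely compact. Each way of taking limits of curves produces a compactification.

\medskip
\noindent$\bullet$ \textbf{Kontsevich compactification}: the coarse moduli space $\bM(X,\beta)$ of stable maps of genus $0$ and class $\beta$.

\medskip
\noindent$\bullet$ \textbf{Hilbert compactification}: the closure $\bH(X,\beta)$ of $\bR(X,\beta)$ in the Hilbert scheme.

\medskip
\noindent$\bullet$ \textbf{Simpson compactifications}: the closure $\bS(X,\beta)$ of the set of sheaves $\cO_\Gamma$, $\Gamma\in\bR(X,\beta)$, in the moduli space of semistable sheaves with Hilbert polynomial $dm+1$. One can also use the sheaves $\nu_*\cO_{\PP^1}(-1)$, where $\nu:\PP^1\to\Gamma$ normalizes an integral rational curve of class $\beta$. Their Hilbert polynomial is $dm$, and we denote their closure by $\bS_0(X,\beta)$.

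\medskip
\noindent$\bullet$ \textbf{Chow compactification}: the closure $\bC(X,\beta)$ in the Chow variety of the set of integral rational curves of class $\beta$. For $X=\PP^2$ it is the closed Severi variety of rational curves of degree $d$.

\medskip
The Chow compactification is the smallest of these, since all the others map to it. We consider the following problem, which Chung, Hong and Kiem \cite{CHK} posed for $\bM$, $\bS$ and $\bH$.

\bigskip
\noindent\textbf{Problem:} Relate these spaces to each other and determine their Betti numbers.
\bigskip

In low degree there is an answer by birational geometry. The case of $\PP^r$ is due to Kiem \cite{Kiem} and Chung--Kiem \cite{CK}; see also Chen \cite{Chen}.

\begin{theo}[\cite{CHK}]
For $d=2$, one blow-up and one blow-down lead from $\bM$ to $\bS\cong\bH$. For $d=3$, three weighted blow-ups and three weighted blow-downs lead from $\bM$ to $\bS$, and $\bH$ is a blow-up of $\bS$.
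\end{theo}

In higher degree the spaces become singular. Already for plane quartics, the Simpson compactification needs the resolution of Chung and Kim \cite{CKim}. The natural invariant is then the intersection Poincar\'e polynomial
\[
IP(Y)=\sum_i\dim IH^i(Y,\QQ)\,q^{i/2},
\]
which equals the Poincar\'e polynomial $P(Y)$ when $Y$ has finite quotient singularities. To our knowledge, formulas valid in every degree have been available only for $\bM$, through the work of Manin \cite{Manin}, Getzler--Pandharipande \cite{GP} and Bagnarol \cite{Bag}.

We solve the problem for $\bC$ and $\bS_0$, for all $X$ and all $\beta$. Put $c(\beta)=\int_\beta c_1(T_X)$. In \S\ref{trees} we define an explicit finite sum over trees $P_\beta(q)$. Its ingredients are the root system of $G$ and a family of universal Laurent polynomials attached to trees, defined by a recursion of Kazhdan--Lusztig type.

\begin{theo}\label{main}
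For every $X$ and $\beta$, the odd intersection cohomology of $\bC(X,\beta)$ vanishes, and
\[
IP(\bC(X,\beta))=
\begin{cases}
P_\beta(q)-q^{2k-2}P_\gamma(q)&\text{if $\beta=k\gamma$ with $k\ge2$ and $c(\gamma)=4$,}\\
P_\beta(q)&\text{otherwise.}
\end{cases}
\]
\end{theo}

We in fact determine the class of the intersection complex itself (Theorem \ref{sheaf}). For the Severi varieties, the first even intersection Betti numbers are as follows.
\[
\begin{array}{c|l}
d&\text{coefficients of }IP(\bC(\PP^2,d))\\\hline
3&1,2,3,3,3,3,3,2,1\\
4&1,3,7,10,13,14,14,13,10,7,3,1\\
5&1,3,10,20,34,45,54,56,54,45,34,20,10,3,1
\end{array}
\]

Theorem \ref{main} leads to a comparison of all five spaces. Inequalities between polynomials are meant coefficientwise.

\begin{theo}\label{comp}
Suppose that $\bC(X,\beta)$ is not empty.
\begin{enumerate}
\item The cycle map factors as $\bM\to\bS_0\to\bC$, and $\bS_0\to\bC$ is a homeomorphism. Hence Theorem \ref{main} also gives $IP(\bS_0)$.
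\item If $\bR(X,\beta)\ne\emptyset$, then $IP(\bC)\le IP(\bS)$ and $IP(\bC)\le IP(\bH)$.
\item If $c(\alpha)\ge5$ for the class $\alpha$ of every Schubert line in $X$, then $IP(\bC)=IP(\bS_0)=P(\bM)$.
\end{enumerate}
\end{theo}

Item (3) applies to $\PP^r$ for $r\ge4$ and to $Gr(k,n)$ for $n\ge5$. For these targets $\bM$ has the least cohomology of the five spaces, in every degree. The Hilbert compactification has far more.

\begin{theo}\label{hilb}
Let $r\ge4$. There is a constant $A$, depending only on $r$, such that for all $d\ge6$
\[
\dim H^*(\bM(\PP^r,d))\le A^d\qquad\text{and}\qquad \dim IH^*(\bH(\PP^r,d))\ge\lfloor d/6\rfloor!\,.
\]
\end{theo}

\begin{rema}
For $\bS$ and $\bH$ we obtain lower bounds only. We do not determine their exact Betti numbers for $d\ge4$.
\end{rema}

\subsection{Outline of this paper}
The difficulty in Theorem \ref{main} comes from lines $\alpha$ with $c(\alpha)\le3$. They occur in $\PP^2$, in the quadric threefold and in every complete flag variety. Their multiple covers keep $\bM\to\bC$ from being semismall, and multiple lines occur in arbitrary special positions.

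We therefore do not stratify $\bC$. Following Kazhdan and Lusztig \cite{KL}, we characterize the intersection complex by self-duality and a bound on weights. Over a finite field, the orthogonality relations for trace functions (see Katz \cite{Katz}) turn the weight bound into a mean square estimate. This is explained in \S2, where we also define $P_\beta$. The self-dual candidate is the direct image of the constant sheaf on $\bM$, corrected along trees of multiple lines. The corrections are modeled on the subtraction of counterterms in renormalization.

In \S3 we prove two estimates on multiple covers of a rational curve. In \S4 we use them to identify the intersection complex, and then we treat $\bS_0$ and $\bH$. In \S5 we deduce the Betti numbers and give examples.

The summation over trees goes back to \cite{Manin,GP}. The closest analogue of Theorem \ref{main} concerns \emph{parametrized} curves: it is the calculation of the intersection cohomology of Drinfeld's compactifications in \cite{FK,BFGM}.

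\section{Preliminaries}

\subsection{Rational curves in a projective homogeneous variety}
Take $G$ semisimple and simply connected. Put $n=\dim X$ and $D=D(\beta)=c(\beta)+n-3$. The effective classes form a free monoid on the classes of the Schubert lines. The letter $\alpha$ always denotes one of these generators, and a \emph{line} is a curve of such a class. We have $c(\alpha)\ge2$ because $T_X$ is globally generated. So every integral curve of anticanonical degree at most $3$ is a line.

\begin{lemm}\label{basic}
\begin{enumerate}
\item The stack $\Mb_{0,S}(X,\beta)$ of stable maps marked by a finite set $S$ is smooth, proper and connected, of dimension $D(\beta)+|S|$. Evaluation at one marked point is smooth.
\item If $c(\alpha)=2$, exactly one line of class $\alpha$ passes through each point of $X$.
\item If $\beta=k\alpha$ with $k\ge2$ and $c(\alpha)=2$, then $\bC(X,\beta)$ is empty. Otherwise the cycle map $\bM\to\bC$ is birational.
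\end{enumerate}
\end{lemm}

\begin{proof}
For (1) see \cite{FP,KP}. In (2), the universal line is a connected \'etale cover of the simply connected variety $X$. For (3), the $k$-fold covers of integral curves of class $\beta/k$ have codimension $(k-1)(c(\beta/k)-2)$ in $\bM$.
\end{proof}

The variety $X$ is defined over $\ZZ$. So is the morphism sending a stable map to the Chow form of its cycle \cite{KM}. Given $X$ and $\beta$, we fix a prime $p$ so large that the following hold in characteristic $p$ for the finitely many classes and marking sets involved: the stacks of stable maps are Deligne--Mumford, Lemma \ref{basic} is valid, and the Chow compactifications and the spaces of stable maps have the same intersection Betti numbers as over $\CC$ \cite[\S6.1]{BBD}. In point counts, $q$ runs through the powers of $p$, and each object is counted with weight $1/|\Aut|$. Constants in $O(\cdot)$ never depend on $q$.

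In the next lemma, $\gamma$ runs over the positive coroots outside the Levi subgroup of $P$, and $h$ is the height of $\gamma$. In $z^\gamma$ we identify $\gamma$ with its image in $H_2(X,\ZZ)$.

\begin{lemm}\label{eis}
Let $[X]=\#X(\FF_q)$, and let $E_\beta$ be the number of maps $\PP^1\to X$ of class $\beta$ over $\FF_q$ which send $\infty$ to a given point. Then
\[
[X]=\prod_\gamma\frac{1-q^{h+1}}{1-q^h},\qquad
E(z):=\sum_{\beta\ge0}E_\beta z^\beta=\prod_\gamma\frac{1-q^hz^\gamma}{1-q^{h+1}z^\gamma}.
\]
\end{lemm}

\begin{proof}
Both formulas are classical; we recall the proof of the second. Let the unipotent group $U\subset X$ be the big cell. Based maps are the elements of $U(\FF_q(t))$ which are regular and equal to $1$ at $\infty$. By partial fractions, applied along a central series of $U$, they correspond bijectively to the restricted product of the sets $U(\cO_x)\backslash U(K_x)$ over the closed points $x\in\mathbb A^1$. Here $K_x$ is the local field at $x$ and $\cO_x$ is its ring of integers. The class of a map is the sum of its local intersection numbers with the divisors in $X\setminus U$. By the Gindikin--Karpelevich formula \cite{Lan}, the generating series of the local set at a point of degree $e$ is $\prod_\gamma(1-(q^{h-1}z^\gamma)^e)/(1-(q^hz^\gamma)^e)$. Now use $\prod_x(1-u^{\deg x})=1-qu$.
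\end{proof}

We put $R_\beta=[X]E_\beta/(q^3-q)$, also for $\beta=0$. In particular $R_\alpha$ is the number of lines of class $\alpha$.

\subsection{Sums over trees}\label{trees}
Trees are finite and may have legs. A \emph{flag} is a half-edge or a leg, and $S_v$ is the set of flags at the vertex $v$. Automorphisms may permute the legs. A \emph{tree over $\FF_q$} is a tree $\tau$ with an automorphism $g$, which plays the role of Frobenius. A $g$-orbit of length $e$ has residue field $\FF_{q^e}$. We use three conventions throughout.
\begin{itemize}
\item A sum over trees means $\sum_\tau|\Aut\tau|^{-1}\sum_{g\in\Aut\tau}$, with $\tau$ taken up to isomorphism.
\item A product over vertices, edges, flags or subtrees has one factor for each $g$-orbit. The factor for an orbit of length $e$ is evaluated at $(g^e,q^e)$.
\item Cardinalities, and sums in exponents, refer to all vertices, edges or flags, not to orbits.
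\end{itemize}

Let $S$ be a finite set with a permutation having $m_e$ cycles of length $e$, regarded as a finite \'etale $\FF_q$-scheme. The numbers of all maps and of injective maps $S\to\PP^1$ are
\[
\all(S)=\prod_e(q^e+1)^{m_e},\qquad
\inj(S)=\prod_e\prod_{i=0}^{m_e-1}\Bigl(\sum_{j\mid e}\mu(e/j)(q^j+1)-ei\Bigr),
\]
where $\mu$ is the M\"obius function. For $k\ge1$ put $\overline V_k(S)=q^{2k-2}\inj(S)/\all(S)$.

A \emph{line tree} is a tree $\sigma$ whose vertices carry labels $(\alpha_v,k_v)$ with $c(\alpha_v)\le3$ and $k_v\ge1$. An edge is \emph{redundant} if its two ends have the same class $\alpha$ and $c(\alpha)=2$. We call $\sigma$ \emph{reduced} if it has no redundant edge. The \emph{reduction} of a line tree is obtained by contracting its redundant edges and adding the $k_v$. For reduced $\sigma$ put
\[
\delta(\sigma)=\sum_vc(\alpha_v)(k_v-1)+\#\{\text{edges}\}+\#\{\text{legs}\}.
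\]

We now attach a weight $w(\sigma)=w(\sigma,g;q)$ to each reduced line tree with an automorphism. Consider the pairs $(\tau,I)$, where $\tau$ is a line tree whose reduction is identified with $\sigma$, and $I$ is a set of vertices of $\tau$ which spans no redundant edge. Each connected component $\sigma'$ of $I$ is a reduced line tree, whose legs are its flags not used by its own edges. Put
\begin{equation}\label{rec}
a(\sigma)=\sum_{(\tau,I)}\ \prod_{v\notin I}\overline V_{k_v}(S_v)\prod_{\sigma'\subset I}w(\sigma')\prod_{\text{redundant edges}}(1+q).
\end{equation}
This sum is taken relative to $(\sigma,g)$. That is, we sum over the automorphisms of $(\tau,I)$ which induce $g$, and divide by the number of those which induce the identity.

\begin{defiprop}\label{weights}
Let $\sigma_0$ denote a single vertex with $k=1$ and no legs. There is a unique system of Laurent polynomials $w(\sigma)$ such that $w(\sigma_0)=0$ and, for all other $\sigma$,
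\[
w(\sigma,g;q)=q^{\delta(\sigma)}w(\sigma,g;q^{-1}),\qquad
a(\sigma)=O(q^{(\delta(\sigma)-1)/2})\quad(q\to\infty).
\]
It satisfies $w(\sigma,g^{-1};q)=w(\sigma,g;q)$.
\end{defiprop}

\begin{proof}
If $I$ contains all vertices, then $\tau=\sigma$ and the term is $w(\sigma)$. All other terms involve only trees $\sigma'$ with smaller $\sum k_v$. So $a(\sigma)-w(\sigma)$ is a rational function known by induction. Expand it at $q=\infty$. The second condition prescribes the coefficients of $q^i$ in $w(\sigma)$ for $2i\ge\delta(\sigma)$, and the first prescribes the others. The last assertion follows from uniqueness.
\end{proof}

\begin{defi}\label{dec}
A \emph{decorated tree of class $\beta$} is a tree without legs which has two kinds of vertices. An \emph{ordinary vertex} carries an effective class $\beta_v$, and has valence at least $3$ if $\beta_v=0$. A \emph{line vertex} carries a label $(\alpha_v,k_v)$ as above. We require that no edge between line vertices is redundant and that $\sum\beta_v+\sum k_v\alpha_v=\beta$. Summing over these finitely many trees, we put
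\begin{equation}\label{P}
P_\beta(q)=\sum_\tau\frac{\prod_{\text{edges}}[X]}{\prod_{\text{flags}}[X]}
\prod_{v\text{ ordinary}}R_{\beta_v}\inj(S_v)\prod_{v\text{ line}}R_{\alpha_v}\all(S_v)\prod_\sigma w(\sigma),
\end{equation}
where $\sigma$ runs over the connected components of the set of line vertices.
\end{defi}

A \emph{junction tree} is a tree with black and white vertices, in which every edge joins two different colors, and the white vertices have no legs and have valence at least $2$. The white vertices $j$ are called \emph{junctions}, and $\nu_j$ denotes their valence. Any tree becomes a junction tree when its edges are subdivided. An automorphism of a junction tree cannot reverse an edge, so it fixes a vertex.

\begin{lemm}\label{glue}
Fix a junction tree without legs over $\FF_q$. For each orbit of black vertices $v$, with residue field $F_v$, suppose given a finite $G(F_v)$-set with invariant weights of total mass $\mu_v$, and an equivariant map from this set to $X(S_v)$. The total mass of the tuples whose images agree at every junction is
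\[
\prod_v\mu_v\cdot\prod_j[X]\Big/\prod_{\text{flags at black vertices}}[X].
\]
\end{lemm}

\begin{proof}
Root the tree at a fixed vertex and work inward from the leaves. The group $G(F)$ is transitive on $X(F)$ for every finite field $F$. Hence, for each branch, the image of the flag pointing to the root is uniformly distributed. Prescribing it divides the mass by $[X]$.
\end{proof}

\subsection{A criterion for vanishing in the Grothendieck group}
Fix $\ell\ne p$ and an isomorphism $\overline\QQ_\ell\cong\CC$. For a variety $Y$ over $\FF_p$, let $K(Y)$ be the complexified Grothendieck group of mixed perverse sheaves. It has a basis of simple objects, and these are pure \cite[\S5.3]{BBD}. A class $A$ has trace functions $t_A$ on the sets $Y(\FF_q)$. For a function $t$ on a finite set we write $\|t\|^2=\sum_y|t(y)|^2$. We call $A$ \emph{self-dual} if it is fixed by the linear involution given by Verdier duality followed by the Tate twist $(-D)$.

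\begin{lemm}\label{crit}
If $A\in K(Y)$ is self-dual and $\|t_A\|^2=O(q^{D-1})$, then $A=0$.
\end{lemm}

\begin{proof}
Suppose $A\ne0$. The involution exchanges the weights $u$ and $2D-u$, so the largest weight $u$ occurring in $A$ is at least $D$. Among the supports of the constituents of weight $u$, choose one, $Z$, of maximal dimension $e$.

Let $U\subset Z$ be a small smooth dense open set. On $U$, all constituents have stalks in degrees at most $-e$. So those of weight less than $u$ contribute $O(q^{(u-e-1)/2})$ to $t_A$ at each point. The others contribute $\sum c_it_{L_i}$, where $c_i\neq0$ and the $L_i$ are distinct irreducible lisse sheaves, pure of weight $u-e$.

By the trace formula and Deligne's bounds \cite{Del}, for $q=p^s$ we have
\[
q^{-u}\Bigl\|\sum c_it_{L_i}\Bigr\|^2=\sum_{i,j}c_i\bar c_j\operatorname{tr}\bigl(\mathrm{Frob}^s\mid H^{2e}_c(U_{\overline\FF_p},L_i\otimes L_j^\vee)(e)\bigr)+O(q^{-1/2}).
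\]
The eigenvalues here have absolute value $1$. Since $L_i\otimes L_j^\vee$ is semisimple, the eigenvalue $1$ has multiplicity $\delta_{ij}$. So the Ces\`aro mean in $s$ of the right side is $\sum|c_i|^2>0$. This contradicts $\|t_A\|^2=O(q^{u-1})$.
\end{proof}

\section{Multiple covers of a rational curve}

Let $L=\PP^1$ over $\FF_q$, and let $S$ be a finite \'etale scheme of degree $m$. A function on $L(S)=\prod_{s\in S}L(F_s)$ has one variable $y_s$ for each closed point $s$, where $F_s$ is the residue field of $s$. We say that it \emph{oscillates at $s$} if its sum over $y_s$ is identically zero. For $k\ge0$ and $y\in L(S)$ put
\[
V_k(y)=\frac{\#\{(f,x)\mid f:\PP^1\to L\text{ of degree }k,\ x:S\hookrightarrow\PP^1,\ f\circ x=y\}}{q^3-q}.
\]
This function is $PGL_2(\FF_q)$-invariant. For $k\ge1$ there are $q^{2k-2}(q^3-q)$ maps $f$, and each has finite fibers. So $V_k(y)=O(q^{2k-2})$, and the mean of $V_k$ is $\overline V_k(S)$.

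\subsection{Equidistribution of marked points}
Let $\Pi$ be the orthogonal projection onto the functions which oscillate at every point of $S$.

\begin{lemm}\label{var}
If $m\ge1$, then $\|\Pi V_k\|^2=O(q^{2k+2m-5})$.
\end{lemm}

\begin{proof}
For $x:S\hookrightarrow\PP^1$ and $y\in L(S)$, let $\mathcal E_{x,y}\subset\cO_{\PP^1}^{\oplus2}$ be the subsheaf of sections whose value at $x_s$ lies in the line $y_s$ for all $s$. It has rank $2$ and degree $-m$. For $k\in\ZZ$ put
\[
b_k(y)=\sum_x\#H^0(\mathcal E_{x,y}(k)).
\]
Since $\mathcal E^\vee\cong\mathcal E(m)$, Riemann--Roch and Serre duality give $b_k=q^{2k+2-m}b_{m-2-k}$. We claim that
\begin{equation}\label{b}
\|\Pi b_k\|^2=O(q^{2k+2m+3}).
\end{equation}
The quantity $q^{-2k}\|\Pi b_k\|^2$ is invariant under $k\mapsto m-2-k$, so we may assume $2k+2\le m$. The zero section contributes a constant, which $\Pi$ kills. So we may assume $k\ge0$ and count only nonzero sections $\phi$.

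Given $\phi$ and $y$, the point $x_s$ is a zero of the form $\det(\phi,y_s)$ of degree $k$. The sections for which none of these forms vanishes identically contribute $O(q^{2k+2})$ to $b_k(y)$. This part has squared norm $O(q^{4k+4+m})=O(q^{2k+2m+2})$.

For any other section, $\phi$ is a form times a constant vector $v$, and $y_s=[v]$ on a subscheme of $S$ of some degree $i\ge1$. For a given subscheme, this contributes $O(q^{k+1+i})$ at $O(q^{m-i+1})$ points $y$. The squared norm is $O(q^{2k+m+i+3})$. This proves \eqref{b}.

Up to a scalar, a nonzero section of $\cO(k)^{\oplus2}$ consists of an effective divisor of some degree $i$ and a map $f$ of degree $k-i$. If the divisor contains $x_s$, there is no condition on $y_s$, and $\Pi$ kills the contribution. If the divisor avoids $x(S)$, the condition is $f\circ x=y$. Hence
\[
\sum_{k\ge0}\Pi b_k\,z^k=(q-1)(q^3-q)\,\frac{\prod_{s}(1-z^{\deg s})}{(1-z)(1-qz)}\sum_{k\ge0}\Pi V_k\,z^k.
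\]
The coefficient of $z^i$ in the inverse of the fraction is $O(q^i)$. So \eqref{b} gives $\|\Pi V_k\|=O(q^{-4}q^{k+m+3/2})$.
\end{proof}

\begin{coro}\label{anova}
For $k\ge1$ we have
\[
V_k=\overline V_k(S)+\sum_{\emptyset\ne S'\subset S}V_k^{S'},
\]
where $V_k^{S'}$ is $PGL_2(\FF_q)$-invariant, oscillates at the points of $S'$, and does not depend on the other variables. If $S'$ has degree $m'$, then $\|V_k^{S'}\|^2=O(q^{2k+m+m'-5})$.
\end{coro}

\begin{proof}
In each variable, split a function into its mean and its oscillating part. The mean of $V_k$ over the variables outside $S'$ is the function $V_k$ for $S'$, multiplied by $\inj(S)/(\inj(S')\all(S\setminus S'))\le1$. Apply Lemma \ref{var} to $S'$. The remaining variables multiply the squared norm by $O(q^{m-m'})$.
\end{proof}

\subsection{Gluing along the curve}
Fix a junction tree over $\FF_q$, possibly with legs. For each orbit of black vertices $v$, let $f_v$ be a $PGL_2(F_v)$-invariant function on $L(S_v)$. Their \emph{contraction} $f$ is a function of the positions of the legs. It is obtained by placing all flags around each junction at one point of $L$, and summing $\prod f_v$ over these points. Call a junction \emph{oscillating} if it is bivalent and one of the adjacent functions oscillates at the corresponding flag.

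\begin{lemm}\label{contr}
If there are $o$ oscillating junctions, then
\[
\|f\|^2=O\bigl(q^{\sum_j(2-\nu_j)-o}\bigr)\prod_v\|f_v\|^2.
\]
\end{lemm}

\begin{proof}
Let $B(y,\cdot)$ be a $PGL_2(\FF_{q'})$-invariant function of $y\in L(\FF_{q'})$ and of further variables. We use two facts.
\begin{enumerate}
\item[(a)] $\|B(y,\cdot)\|^2=\|B\|^2/(q'+1)$ for every $y$.
\item[(b)] $\|\sum_yh(y)B(y,\cdot)\|^2\le\|h\|^2\|B\|^2$ for every function $h$. If $h$ or $B$ oscillates in $y$, the right side may be divided by $q'$.
\end{enumerate}
Fact (a) follows from transitivity, and the first part of (b) is the Cauchy--Schwarz inequality. The Gram matrix $\langle B(y,\cdot),B(y',\cdot)\rangle$ is positive semidefinite with trace $\|B\|^2$. By double transitivity it is a scalar on the $q'$-dimensional space of oscillating functions, so this scalar is at most $\|B\|^2/q'$. If $B$ oscillates, we may replace $h$ by its oscillating part. This proves (b).

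Root the tree at a fixed vertex and contract inward from the leaves. Each branch gives an invariant function over its residue field. Consider a junction $j$ other than the root, with residue field $\FF_{q'}$. The function of its branch is the product of the functions of the branches below it, taken at a common point. By (a), its squared norm is $O(q'^{\,2-\nu_j})$ times the product of their squared norms.

At a black vertex, apply (b) to the junctions below it, one orbit at a time. Oscillation at a flag survives the contraction of other flags. So every oscillating junction gains the stated factor.

If the root is a junction $j$, then (a) and the triangle inequality give the factor $O(q^{2-\nu_j})$. It remains to treat an oscillating root. If its two neighbors are fixed, we choose one of them as the root instead. Otherwise they form one orbit with residue field $\FF_{q^2}$. Then (b), with $h$ the indicator function of $L(\FF_q)$ in $L(\FF_{q^2})$, gives the factor $(q+1)/q^2$.
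\end{proof}

\section{Comparison results in every degree}

\subsection{Comparison of $\bM$ and $\bC$}
Let $\PP$ be the projective space over $\FF_p$ which contains the Chow forms of degree $d$. A \emph{realization} of a decorated tree consists of the following data:
\begin{itemize}
\item for each ordinary vertex, a map of class $\beta_v$ from a smooth curve of genus $0$ with distinct points indexed by $S_v$;
\item for each line vertex, a line of class $\alpha_v$ with arbitrary points indexed by $S_v$.
\end{itemize}
The two points belonging to an edge must have the same image in $X$. The \emph{cycle} of a realization is the sum of the cycles of its maps and of its lines, the latter with multiplicities $k_v$.

For $\xi\in\PP(\FF_q)$, let $t_\beta(\xi)$ be the sum, over the decorated trees of class $\beta$, of the number of realizations with cycle $\xi$ multiplied by $\prod_\sigma w(\sigma)$. By Lemmas \ref{eis} and \ref{glue},
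\begin{equation}\label{total}
\sum_\xi t_\beta(\xi)=P_\beta(q).
\end{equation}

\begin{prop}\label{dual}
The functions $t_\beta$ are the trace functions of a self-dual class $A_\beta\in K(\PP)$.
\end{prop}

\begin{proof}
Contracting the edges between ordinary vertices turns a decorated tree into a decorated tree $\eta$ in which no two ordinary vertices are adjacent. For such an $\eta$, take the stacks $\Mb_{0,S_v}(X,\beta_v)$ at the ordinary vertices and the fiber powers of the universal lines at the line vertices. Let $\Mb_\eta$ be their fiber product over $X$ along the edges. The realizations of the trees which contract to $\eta$ are the points of $[\Mb_\eta/\Aut\eta]$, and the cycle defines a morphism $\pi_\eta$ from this stack to $\PP$.

By Lemma \ref{basic}(1), applied from the leaves inward, $\Mb_\eta$ is smooth and proper. Every edge of $\eta$ is an edge or a leg of exactly one component $\sigma$ of the line vertices. Therefore
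\[
D-\dim\Mb_\eta=\sum_{v\text{ line}}c(\alpha_v)(k_v-1)+\#\{\text{edges of }\eta\}=\sum_\sigma\delta(\sigma)=:\delta.
\]
The product $\prod_\sigma w(\sigma)$ is a class function on $\Aut\eta$. Expand it as $\sum c_{\rho,i}\chi_\rho q^i$ in irreducible characters. By Definition-Proposition \ref{weights}, $c_{\rho,i}=c_{\rho^\vee,\delta-i}$. Regard $\rho$ as a local system on $[\Mb_\eta/\Aut\eta]$ and put
\[
A_\beta=\sum_\eta\sum_{\rho,i}c_{\rho,i}\,[R\pi_{\eta*}\rho(-i)].
\]
Its trace function is $t_\beta$ by the trace formula \cite{Beh}. Duality commutes with proper direct image, so the involution sends $[R\pi_{\eta*}\rho(-i)]$ to $[R\pi_{\eta*}\rho^\vee(i-\delta)]$. Thus $A_\beta$ is self-dual.
\end{proof}

Let $1_\beta$ be the indicator function of the geometrically integral rational curves of class $\beta$. Call $\beta$ \emph{exceptional} if $\beta=k\gamma$ with $k\ge2$ and $c(\gamma)=4$. In that case let $e_\beta$ be $q^{2k-2}$ times the indicator function of the cycles $k\Gamma$, where $\Gamma$ is a geometrically integral rational curve of class $\gamma$. Otherwise let $e_\beta=0$.

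\begin{prop}\label{est}
$\|t_\beta-1_\beta-e_\beta\|^2=O(q^{D-1})$.
\end{prop}

\begin{proof}
\emph{Step 1: passing to junction trees.}
In a realization, the map at an ordinary vertex of nonzero class is a $k_v$-fold cover of the normalization $\widetilde\Gamma_v$ of an integral rational curve $\Gamma_v$. At a line vertex let $\Gamma_v$ be the line. Color these vertices black, and write $c_v=c(\Gamma_v)$ and $m_v=|S_v|$. Since the residue field is finite, $\widetilde\Gamma_v\cong\PP^1$. Replace each maximal connected set of vertices of class zero by one junction, and put a junction on each edge between black vertices.

Sum first over the covers and over the contracted curves. Then $t_\beta(\xi)$ becomes a sum over junction trees, over curves $\Gamma_v$ with $\sum k_v\Gamma_v=\xi$, and over points $y_v\in\widetilde\Gamma_v(S_v)$ whose images in $X$ agree at each junction. The summand is
\[
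\prod_{v\text{ black, ordinary}}V_{k_v}(y_v)\prod_\sigma w(\sigma)\prod_jN_j .
\]
Here $N_j=1$ if $\nu_j=2$. Otherwise $N_j$ counts the points of a form of $\overline M_{0,\nu_j}$, so $N_j=O(q^{\nu_j-3})$.

\medskip
\emph{Step 2: resummation.}
Call a black vertex \emph{high} if $c_v\ge4$. At each other ordinary black vertex, expand $V_{k_v}$ by Corollary \ref{anova}. Call the vertex \emph{fluctuating} if a term $V_{k_v}^{S'}$ is chosen. Call it \emph{plain} if the constant term is chosen, and call the line vertices plain as well.

The maximal sets of plain vertices connected through bivalent junctions are line trees $\tau$, each with a subset $I$ of line vertices. By Lemma \ref{basic}(2), the two lines at a redundant edge coincide. The point of such an edge moves freely on this line, and it affects neither the cycle nor the summand. So the sum over these points, and over all $(\tau,I)$ with a given reduction $\sigma$, is the number $a(\sigma)$ of \eqref{rec}.

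We have now written $t_\beta$ as a sum of the same kind as in Step 1, with summand
\[
\prod_vf_v(y_v)\prod_\sigma a(\sigma)\prod_jN_j .
\]
Here $f_v$ is $V_{k_v}$, $V_{k_v}^{S'}$ or $1$, according as $v$ is high, fluctuating or plain, and the plain vertices form \emph{reduced} line trees $\sigma$.

Consider the trees with just one vertex. If $k=1$ we get $1_\beta$. If $k\ge2$ and $c_v=4$ we get $e_\beta$. If $k\ge2$ and $c_v\ne4$, we get a function supported on $O(q^{c_v+n-3})$ cycles. Its value is $q^{2k-2}$ for $c_v\ge5$ and $a(\sigma)$ for $c_v\le3$. In both cases the square of the value is $O(q^{c_v(k-1)-1})$, so the squared norm is $O(q^{D-1})$. From now on all $m_v$ are positive.

\medskip
\emph{Step 3: the vertices.}
Put $\theta_v=c_v(k_v-1)+2m_v-1$. Let $b$ be the number of flags at fluctuating vertices which lie outside the chosen sets $S'$. We claim that
\begin{equation}\label{vert}
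\prod_v\|f_v\|^2\prod_\sigma|a(\sigma)|^2=O(q^{\sum_v\theta_v-b}).
\end{equation}
For a high vertex, the exponent of $\|f_v\|^2$ is at most $4(k_v-1)+m_v\le\theta_v$. For a fluctuating vertex it is at most $\theta_v-(m_v-m')$, by Corollary \ref{anova}. For a tree $\sigma$ with $r$ plain vertices, we have $\delta(\sigma)=\sum(c_v(k_v-1)+m_v)-(r-1)$. So by Definition-Proposition \ref{weights}, its total exponent is at most $\delta(\sigma)-1+\sum m_v=\sum\theta_v$. This proves \eqref{vert}.

\medskip
\emph{Step 4: the internal junctions.}
Call a junction \emph{internal} if all its neighbors carry the same curve $\Gamma$ and its flags all lie at the same point of $\widetilde\Gamma$. Otherwise call it \emph{external}. Split the sum according to the tree, its labels, the classes of the $\Gamma_v$, and the set of internal junctions. The number of pieces does not depend on $q$. So it suffices to bound the norm of one piece $t$.

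Delete the external junctions, and call the remaining components \emph{clusters}. All black vertices of a cluster $Q$ carry one curve $\Gamma_Q$. Let $c_Q=c(\Gamma_Q)$ and $k_Q=\sum_{v\in Q}k_v$. Let $m_Q$ be the number of flags leading from $Q$ to external junctions, and put $\theta_Q=c_Q(k_Q-1)+2m_Q-1$. Since $Q$ has $1+\sum_{j\in Q}(\nu_j-1)$ black vertices,
\[
\theta_Q-\sum_{v\in Q}\theta_v=\sum_{j\in Q}\lambda_j,\qquad \lambda_j:=(c_Q+1)(\nu_j-1)-2\nu_j .
\]

The positions of the internal junctions are unconstrained on $\widetilde\Gamma_Q$. Summing over them gives a function $f_Q$, which is the contraction of the $f_v$ multiplied by $\prod_{j\in Q}N_j$. By Lemma \ref{contr}, each internal junction adds the following amount, at most, to the exponent of $\|f_Q\|^2$.
\begin{itemize}
\item If $\nu_j\ge3$, it adds $\nu_j-4$. In this case $\lambda_j\ge\nu_j-3$.
\item If it is oscillating, it adds $-1$. In this case $\lambda_j=c_Q-3\ge-1$.
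\item If it is bivalent and not oscillating, it adds $0$. In this case $\lambda_j=c_Q-3$.
\end{itemize}
The amount exceeds $\lambda_j$ only in the last case with $c_Q=2$, and then it exceeds it by $1$. Such a junction does not join two plain vertices, because the trees $\sigma$ are reduced. So it is adjacent to a fluctuating vertex, through one of the flags counted by $b$. There are therefore at most $b$ such junctions, and \eqref{vert} gives
\begin{equation}\label{clus}
\prod_Q\|f_Q\|^2\prod_\sigma|a(\sigma)|^2=O(q^{\sum_Q\theta_Q}).
\end{equation}

\medskip
\emph{Step 5: the external junctions.}
It remains to sum over the curves $\Gamma_Q$ and over the positions of the flags at external junctions. For a fixed cycle $\xi$, the number of these data is bounded independently of $q$. Indeed, the $\Gamma_Q$ are components of $\xi$, and an external junction lies at a point where the support of $\xi$ has at least two branches.

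By the Cauchy--Schwarz inequality, $\|t\|^2$ is thus at most a constant times the sum of the squared summands over all these data, for all $\xi$. This sum can only grow if we drop the condition that the junctions are external. Then Lemma \ref{glue} applies. There are $O(q^{c_Q+n-3})$ choices for $\Gamma_Q$. So by \eqref{clus}, $\|t\|^2=O(q^u)$ with
\[
u=\sum_Q(c_Q+n-3+\theta_Q)+\sum_{j\text{ external}}\bigl(2\max(\nu_j-3,0)-n(\nu_j-1)\bigr).
\]
We have $\sum c_Qk_Q=c(\beta)$ and $\sum m_Q=\sum\nu_j$, and there are $1+\sum(\nu_j-1)$ clusters. Hence
\[
u=c(\beta)+n-4+\sum_{j\text{ external}}\bigl(4-2\nu_j+2\max(\nu_j-3,0)\bigr).
\]
Each term of the last sum is $0$ or $-2$. So $u\le D-1$.
\end{proof}

Let $IC_\beta$ be the intersection complex of $\bC(X,\beta)\subset\PP$, normalized to be the constant sheaf in degree $0$ on the smooth locus. It is zero if $\bC(X,\beta)$ is empty. Let $i_k$ denote the map $\xi\mapsto k\xi$.

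\begin{theo}\label{sheaf}
If $\beta$ is not exceptional, then $A_\beta=[IC_\beta]$. If $\beta=k\gamma$ is exceptional, then $A_\beta=[IC_\beta]+[i_{k*}IC_\gamma(2-2k)]$.
\end{theo}

\begin{proof}
The class $[IC_\beta]$ is self-dual. On a stratum of dimension $e<D$, the stalks of $IC_\beta$ lie in degrees at most $D-e-1$. By purity, its trace function is $O(q^{(D-e-1)/2})$ there. Therefore $\|t_{IC_\beta}-1_\beta\|^2=O(q^{D-1})$.

In the exceptional case $D(\beta)-D(\gamma)=4k-4$. So the additional class is self-dual, and by the same argument its trace function differs from $e_\beta$ by a function of squared norm $O(q^{D-1})$. By Propositions \ref{dual} and \ref{est}, Lemma \ref{crit} applies to the difference of the two sides.
\end{proof}

\subsection{Comparison of $\bC$ and $\bS_0$}
We return to the complex numbers.

\begin{prop}\label{simp}
If $\bC$ is not empty, the cycle map factors as $\bM\to\bS_0\to\bC$, and $\bS_0\to\bC$ is a homeomorphism.
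\end{prop}

\begin{proof}
Let $(C,x,f)$ be a stable map with one marked point. The line bundle $\cO_C(-x)$ has no cohomology. The sheaf $R^1f_*\cO_C(-x)$ has finite support, so it vanishes by the Leray spectral sequence. Hence the sheaves $\mathcal F=f_*\cO_C(-x)$ form a flat family over $\Mb_{0,1}(X,\beta)$, and $H^0(\mathcal F)=H^1(\mathcal F)=0$. Every subsheaf of $\mathcal F$ has $\chi\le0$, so $\mathcal F$ is pure and semistable.

Order the components $C_i$ of $C$ so that the first contains $x$ and each later one meets the union of its predecessors. This gives a filtration of $\cO_C(-x)$ with quotients $\cO_{C_i}(-1)$. The derived direct image of $\cO_{C_i}(-1)$ is zero if $C_i$ is contracted. If $C_i$ is a $k$-fold cover of the normalization $\nu:\PP^1\to\Gamma$, it is $\nu_*\cO(-1)^{\oplus k}$, because a bundle on $\PP^1$ without cohomology is a sum of copies of $\cO(-1)$. Each $\nu_*\cO(-1)$ is stable, having rank one on an integral curve.

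So the S-equivalence class of $\mathcal F$ and the cycle of $f$ determine each other. In particular the classifying morphism is constant on the fibers of $\Mb_{0,1}\to\Mb_{0,0}$, and it descends to $\bM$. Its image is $\bS_0$. The support morphism $\bS_0\to\bC$ is a bijection between projective varieties, hence a homeomorphism.
\end{proof}

\subsection{Comparison of $\bC$ and $\bH$}\label{sechilb}
Let $X=\PP^r$ with $r\ge4$, and let $s=\lfloor d/6\rfloor\ge1$. Consider the maps $f:\PP^1\to\PP^r$ of degree $d$ with distinct marked points $x_1,y_1,\dots,x_s,y_s$ such that $f(x_i)=f(y_i)$. Since $d\ge2s+1$, they form an irreducible family. Its general member has an image with exactly $s$ nodes, because a line bundle of degree $d$ on an integral $s$-nodal rational curve is very ample. Let $Z\subset\bC$ be the closure of the set of these images.

\begin{lemm}\label{supp}
$\dim IH^*(\bH)\ge\dim IH^*(Z)$.
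\end{lemm}

\begin{proof}
Normalization does not change intersection cohomology, so we consider the map $\bH^\nu\to\bC^\nu$ of normalizations. Over a general point of $Z$, the space $\bC^\nu$ is smooth and coincides with $\bM$. Let $B\subset\bM$ be a small analytic neighborhood of this point $f$.

Near the $i$-th node choose coordinates $(a,b,z)\in\CC\times\CC\times\CC^{r-2}$, depending on the point of $B$, in which the two branches are $\{b=z=0\}$ and $\{a=0,\ z=t_i\}$. The map $(t_1,\dots,t_s):B\to\CC^{s(r-2)}$ is a submersion, because $H^1(f^*T_{\PP^r}(-\sum x_i-\sum y_i))=0$.

Let $\widetilde B$ be the blow-up of $B$ along the $s$ transversal submanifolds $\{t_i=0\}$. On a chart of $\widetilde B$ we may take $t_i=(\epsilon,0,\dots,0)$ after a linear change of $z$. The union of the two branches then extends to the flat family with ideal
\[
\bigl(ab,\ az_1,\ b(z_1-\epsilon),\ z_1(z_1-\epsilon),\ z_2,\dots,z_{r-2}\bigr).
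\]
At $\epsilon=0$ this is a node with an embedded point, which determines the direction of $t_i$. So $\widetilde B$ maps bijectively onto the closure of the graph of $B\dashrightarrow\bH$. Hence $\widetilde B$ is the preimage of $B$ in $\bH^\nu$.

By the blow-up formula, the direct image of $\QQ_{\widetilde B}$ has a summand supported on $\bigcap\{t_i=0\}$, given by the top cohomology of the fiber $(\PP^{r-3})^s$. The fiber is irreducible, so the corresponding local system on an open subset of $Z$ is trivial. By the decomposition theorem \cite{BBD}, $IH^*(Z)$ is a summand of $IH^*(\bH)$, up to a shift.
\end{proof}

\begin{lemm}\label{fact}
$\dim IH^*(Z)\ge s!$.
\end{lemm}

\begin{proof}
Take the closure of the above family in the coarse space of stable maps with $2s$ marked points. Let $Y$ be its quotient by the permutations of the marked points which preserve the pairing. Then $Y\to Z$ is birational.

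Let $e_0,\dots,e_r$ be the coordinate points. Consider the chain of $d$ coordinate lines which follows the walk
\[
e_1,\ e_0,\ e_2,\ e_3,\ e_0,\ e_4,\ e_1,\ \dots
\]
of period $6$. In its first $6s$ steps it passes through $e_0$ exactly $s$ times between $e_1$ and $e_2$, and $s$ times between $e_3$ and $e_4$. At each of these nodes insert a contracted component with one marked point. Pair the points of the first kind with those of the second kind by an arbitrary bijection. The reversed walk is different from the original one, so we get $s!$ distinct paired stable maps. They are fixed by the diagonal torus $T$.

Sections of $f^*\cO(1)$ take arbitrary values at the $d+1$ vertices of the chain. By the Euler sequence, $H^1(f^*T_{\PP^r}(-\sum x_i-\sum y_i))=0$. So near these maps, the locus $\{f(x_i)=f(y_i)\}$ is smooth over the stack of prestable curves. It follows that they lie in $Y$ and that $Y$ has finite quotient singularities there.

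Each of them is isolated in its fiber over $Z$. Indeed, consecutive lines are distinct, so the chain has no deformation with the same cycle. A marked point could only slide along the two adjacent lines, and the lines at $x_i$ meet those at $y_i$ only in $e_0$.

By Zariski's main theorem, the normalization $Z^\nu$ has at least $s!$ rationally smooth $T$-fixed points. It has finitely many fixed points in all. By the localization theorem \cite{GKM}, the rank of $IH_T^*(Z^\nu)$ over $H_T^*(\mathrm{pt})$ is the sum of the ranks of the equivariant stalks at the fixed points. Each rationally smooth point contributes $1$. This rank is at most $\dim IH^*(Z^\nu)$.
\end{proof}

\section{Calculation of the Poincar\'e polynomials}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Sum the trace functions in Theorem \ref{sheaf} over $\PP(\FF_q)$ and use \eqref{total}. A class $\gamma$ with $c(\gamma)=4$ is not exceptional. So for every power $q$ of $p$, the alternating trace of Frobenius on $IH^*(\bC(X,\beta))$ is the right side of Theorem \ref{main}, which is a rational function of $q$.

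The eigenvalues of Frobenius over $\FF_p$ on $IH^i$ have absolute value $p^{i/2}$, so different degrees do not cancel. Clear the denominator and use the linear independence of the sequences $s\mapsto\lambda^s$. It follows that every eigenvalue is an integral power of $p$. Hence $IH^i=0$ for odd $i$, and the trace equals $IP(\bC(X,\beta))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Item (1) is Proposition \ref{simp}. Item (2) is the decomposition theorem for the proper birational morphisms $\bS\to\bC$ and $\bH\to\bC$. In (3) there are no line vertices and no exceptional classes. So $P_\beta$ counts the points of the smooth proper stack $\Mb_{0,0}(X,\beta)$, and it equals $P(\bM)$ by the purity argument above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilb}]
The lower bound follows from Lemmas \ref{supp} and \ref{fact}.

For the upper bound, let $\varphi_d(q)$ count the stable maps of degree $d$ with one marked point, which is sent to a given point of $\PP^r$. Put $\varphi=\sum_{d\ge1}\varphi_dz^d$. Sorting these maps by their marked component, as in \cite{Manin,GP}, gives
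\[
(q^2-q)\varphi=E(z)\,\Phi-1-q\varphi,\qquad
\Phi=\prod_{x\in\mathbb A^1\text{ closed}}\bigl(1+\varphi(z^{\deg x};q^{\deg x})\bigr).
\]
By purity, $\varphi_d$ is the Poincar\'e polynomial of this space of maps. So the equation is an identity in $q$, and we may put $q=2$.

The coefficients of $\varphi_d$ are nonnegative integers. Hence $\varphi(z^e;q^e)$ is dominated coefficientwise by $\varphi^e$, and $\Phi$ is dominated by $1/(1-2\varphi)$. So $\varphi$ is dominated by the solution $\psi$, with $\psi(0)=0$, of
\[
2\psi=\frac{E(z)-1+4\psi^2}{1-2\psi}.
\]
This series converges near $0$ by the implicit function theorem. Finally,
\[
\dim H^*(\bM)\le\dim H^*(\Mb_{0,1}(\PP^r,d))=(r+1)\varphi_d(1)\le(r+1)\varphi_d(2).\qedhere
\]
\end{proof}

\subsection{Targets of index four}
If $c(\alpha)\ge4$ for all $\alpha$, there are no line vertices, so $P_\beta=P(\bM)$.

\begin{coro}
Let $X$ have Picard number one and index $4$, and let $F_1(X)$ be its variety of lines. For all $d\ge2$,
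\[
IP(\bC(X,d))=P(\bM(X,d))-q^{2d-2}P(F_1(X)).
\]
\end{coro}

For twisted cubics in $\PP^3$ the coefficients are $1,2,6,10,16,19,22,19,16,10,6,2,1$. These are also the Betti numbers of $\bH(\PP^3,3)$ (see \cite{CK}). So the bound in Theorem \ref{comp}(2) is attained in this case.

\subsection{Severi varieties}
Let $X=\PP^2$, so that $c(\alpha)=3$ and no edge is redundant.

We have $w(\sigma)=0$ whenever some $k_v$ equals $1$. Indeed, by induction $a(\sigma)-w(\sigma)$ is a product of bounded factors $\overline V_1$ and of the numbers $a(\sigma')$ for the components $\sigma'$ of $\{k_v\ge2\}$. For $\sigma\ne\sigma_0$, this product is already $O(q^{(\delta(\sigma)-1)/2})$.

Write $w_{k,m}$ for the weight of a single vertex with $m$ legs. For $d\le5$, the nonzero weights of this kind which occur are
\[
w_{k,0}=-q^{k-1}-q^{2k-2}\ (k\ge2),\qquad w_{k,1}=-q^k-q^{2k-2}\ (k\ge3),
\]
\[
w_{2,1}=-q^2,\qquad w_{3,2}=-q^4.
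\]
There are two more, both for a single edge without legs. For multiplicities $(2,2)$ the weight is $(q^3+q^4)\operatorname{sgn}(g)$. For multiplicities $(2,3)$ it is $q^4+q^5+q^6$.

Write polynomials as lists of coefficients. Put $u=1+q$ and $M_d=P(\bM(\PP^2,d))/P(\PP^2)$. The trees without line vertices give
\begin{gather*}
\varphi_1=u,\qquad\varphi_2=(1,2,3,2,1),\qquad\varphi_3=(1,3,7,11,11,7,3,1),\\
M_3=(1,1,3,3,3,1,1),\qquad M_4=(1,2,5,9,12,12,9,5,2,1),\\
M_5=(1,2,8,16,32,43,52,43,32,16,8,2,1).
\end{gather*}
Grouping the terms of \eqref{P} by the trees $\eta$ in the proof of Proposition \ref{dual}, we obtain the table in the introduction.

\begin{coro}
The quotients $I_d=IP(\bC(\PP^2,d))/P(\PP^2)$ are
\begin{align*}
I_3&=M_3-(q^2+q^4)-q^2u^2=(1,1,1,1,1,1,1),\\
I_4&=M_4-(q^3+q^6)-q^3u^3-q^2u\varphi_2+q^4u=(1,2,4,4,5,5,4,4,2,1),\\
I_5&=M_5-(q^4+q^8)-(q^4+q^6)u^2-q^3u^2\varphi_2-q^2u\varphi_3\\
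&\qquad+(q^4+q^5+q^6)u^2-q^4(1+q^2)^2\\
&=(1,2,7,11,16,18,20,18,16,11,7,2,1).
\end{align*}
\end{coro}

\begin{rema}
The first two cases can be checked against known resolutions. For $d=3$ we get the Poincar\'e polynomial of the $\PP^6$-bundle over $\PP^2$ of cubics with a chosen singular point. For $d=4$, the resolution of \cite{CKim} has Betti numbers $1,3,8,14,19,21,21,19,14,8,3,1$. These exceed ours by
\[
q^3P(\PP^5)+(q^2+q^3)P(\PP^2)P(\PP^4).
\]
The two terms match the contributions of the double conics and of the quadruples of concurrent lines, over which the general fiber of that resolution is $\PP^3$.
\end{rema}

\begin{exam}
Let $X=\PP^1\times\PP^1$ and $\beta=(2,2)$, so that all lines have $c(\alpha)=2$. Now $w_{2,1}=-q-q^2$ and $w_{2,2}=-q^2$. The edge joining double lines of the two rulings has weight $q+2q^2+2q^3+q^4$. From $P(\bM)=u\cdot(1,3,8,8,8,3,1)$ we get $P_\beta=u\cdot(1,2,3,2,3,2,1)$. The class is exceptional, with $P_{(1,1)}=P(\PP^3)$. Theorem \ref{main} gives $IP(\bC)=u^2P(\PP^5)$. This is the Poincar\'e polynomial of the space of $(2,2)$-curves with a chosen singular point.
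\end{exam}

\end{document}
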